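\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{{\rm i}}
\newcommand{\half}{\tfrac12}
\newcommand{\one}{{\bf 1}}
\newcommand{\Area}{{\mathrm{Area}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The L\'evy area of penalized fractional Brownian motion with Hurst index
$\alpha\in(0,\frac14)$: a proof of convergence without cluster expansions}

\bigskip
Claude. Autonomous unpublished manuscript
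\end{center}

\begin{quote}
\footnotesize
Consider a planar fractional Brownian motion with Hurst index $\alpha<1/4$. The L\'evy areas of its usual
smooth approximations diverge. Magnen and Unterberger proposed to remove the divergence by a quartic
penalization of the Gaussian measure, and treated the case of $\alpha\in(1/8,1/4)$ and weak coupling by
multi-scale cluster expansions and renormalization.

We give a short proof of convergence, in H\"older norms, for every $\alpha\in(0,1/4)$ and every positive
coupling, and we identify the limit. The proof rests on the fact that each coordinate is Gaussian given the
other one. We also show that the auxiliary sextic term, which was added to the interaction for the needs of the
cluster expansion, has to be left out: with it the field still converges, but the area does not.
\end{quote}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

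Let $B_1,B_2$ be two independent fractional Brownian motions (fBm) with the same Hurst index $\alpha$. In rough
path theory, integration against $B=(B_1,B_2)$ starts from the iterated integral
$\int_s^t dB_1(t_1)\int_s^{t_1}dB_2(t_2)$. This differs from half the L\'evy area by a product of increments,
and we call it the L\'evy area too. For $\alpha\le1/4$ its natural approximations diverge \cite{CQ}; after
rescaling they produce a Brownian motion \cite{Unt-CLT,Hai}. Rough paths over $B$ do exist
\cite{LV,Unt-fBm,NT,Xu}, but no square-integrable one is a local function of the increments \cite{CF}.

Magnen and Unterberger \cite{MU0,MU1,MU2} keep the ordinary iterated integral of a smooth approximation and
change the law of the approximation. Let $\phi^{\to\rho}$ be the stationary field associated to $B$, cut off at
frequency $M^\rho$, let $\mu$ be the Gaussian measure, and put
\[
\Area^{\to\rho}(s,t):=\int_s^t d\phi_1^{\to\rho}(t_1)\int_s^{t_1}d\phi_2^{\to\rho}(t_2).
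\]
This is the sum of a regular part, which has a limit $R(s,t)$ in $L^2(\mu)$, and of a singular part
$\int_s^t(J_+-J_-)$. The fields $J_\pm$, written $\partial{\cal A}^\pm$ in \cite{MU2}, are bilinear in
$(\phi_1,\phi_2)$; see \S1.2. For a compact interval $V$ centred at $0$, the penalized measure is
\begin{equation}\label{eq:model}
d\proba_{\lambda,V,\rho}=\frac1{Z_{\lambda,V,\rho}}
\exp\Big\{-\frac{c'_\alpha\lambda^2}2\iint_{V\times V}
\frac{J_+(x)J_+(y)+J_-(x)J_-(y)}{|x-y|^{4\alpha}}\,dx\,dy\Big\}\,d\mu,
\end{equation}
where $c'_\alpha|x|^{-4\alpha}$ has Fourier transform $|\xi|^{4\alpha-1}$.

\begin{Theorem}\label{th:main}
Let $\alpha\in(0,\frac14)$ and $\lambda>0$, and let $|V|,\rho\to\infty$ in an arbitrary way. Under
$\proba_{\lambda,V,\rho}$, the increments of $\phi^{\to\rho}$ and the process $\Area^{\to\rho}$ converge jointly
in law to the increments of $B$ and to
\begin{equation}\label{eq:limit}
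\Area(s,t)=R(s,t)+\frac{\tilde c_\alpha}{\lambda}\big(\tilde B(t)-\tilde B(s)\big).
\end{equation}
Here $(B,R)$ has the same law as under $\mu$, $\tilde B$ is an independent standard fBm with Hurst index
$2\alpha$, and $\tilde c_\alpha^{\,2}=\frac1\pi\int|e^{\II\xi}-1|^2|\xi|^{-1-4\alpha}d\xi$.

For every $\gamma<\alpha$, the convergence holds on compact intervals in $\gamma$-H\"older norm for the field and
in $2\gamma$-H\"older norm for the area. All moments of the finite-dimensional distributions converge. The same
is true if the kernel $|x-y|^{-4\alpha}$ is also cut off at frequency $M^\rho$, as in Definition \ref{def:model}.
\end{Theorem}

For $\alpha\in(\frac18,\frac14)$ and small $\lambda$, the convergence in law of the field and of the area is the
main theorem of \cite{MU2}, up to one point which must be spelled out. The exponent in \cite[Theorem 0.1]{MU2}
contains a boundary term, absent from the earlier statement \cite[Theorem 0.1]{MU0}. It is specified in
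\cite[Section 4]{MU2} through an intermediate field $\sigma$, and has two sources. One is the cut-off on $\sigma$,
which is the cut-off on the kernel allowed above. The other is a self-interaction
$\lambda^3M^{(1-12\alpha)\rho}\int_V|\sigma|^6$, introduced to dominate low-momentum fields in the cluster
expansion. We have no need for this term, and in fact it cannot be kept.

\begin{Theorem}\label{th:sextic}
Let $\alpha\in(0,\frac14)$ and $\lambda,\kappa>0$. Add $\kappa M^{(1-12\alpha)\rho}\int_V|\sigma|^6$ to the
interaction, as in Definition \ref{def:sextic}. When $|V|,\rho\to\infty$, the joint characteristic functions of the
increments of $\phi^{\to\rho}$ still converge to those of $B$. However, for $s<t$, the characteristic function of
$\Area^{\to\rho}(s,t)$ tends to $0$ at every point other than the origin. Hence the area has no limit in law.
\end{Theorem}

Thus, if the sextic term is taken literally, the first assertion of \cite[Theorem 0.1]{MU2} holds in the sense of
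characteristic functions, and the second one fails. Without that term both hold. Theorem \ref{th:sextic} plays no
part in the proof of Theorem \ref{th:main}.

\medskip

The idea of the proof is the following. Freeze $\phi_1$. Then $J=(J_+,J_-)$ is a linear function of $\phi_2$, and
(\ref{eq:model}) makes the pair $(\phi_2,\lambda J)$ a {\em standard Gaussian vector on the graph} of this linear
map. If the graph becomes dense, then $\phi_2$ and $\lambda J$ become independent standard Gaussian vectors in
their respective Hilbert spaces, and the theorem follows. The graph does become dense, because a small fast
oscillation of $\phi_2$, tuned to that of $\phi_1$, creates area at a vanishing cost when $\alpha<1/4$. One has to
check that the interaction has not suppressed the fast oscillations of $\phi_1$, and this is done by freezing
$\phi_2$. There is no expansion, no induction over scales and no small parameter.

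Several ingredients are borrowed. The splitting of the area is Unterberger's Fourier normal ordering
\cite{Unt-fBm}. The Gaussian limit of the field and the spectral density $\lambda^{-2}|\xi|^{1-4\alpha}$ of $J_\pm$
were obtained by summing bubble diagrams in \cite{MU0,MU1,Unt-guide}, and (\ref{eq:limit}) agrees with the form of
the cumulants stated in \cite{MU0}. Conditioning on one coordinate is a classical device for stochastic areas.
The effect of small loops on the area is discussed in \cite{Lej} and motivates \cite{MU1}. The orthogonal
projection onto the graph of an operator is the characteristic matrix of von Neumann and Stone \cite{Sto}. We know
of no earlier treatment of this model other than the perturbative and constructive ones just cited.

\medskip

Section 1 introduces the fields and splits the area. Section 2 defines the model and computes its conditional laws.
Theorem \ref{th:main} is proved in section 3 and Theorem \ref{th:sextic} in section 4. A list of notations closes
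the paper.

\section{Multiscale Gaussian fields}

Throughout, $0<\alpha<\frac14$, $\Lambda:=M^\rho$ and $\hat f(\xi):=\int e^{-\II x\xi}f(x)dx$. Limits are taken
along an arbitrary sequence of cut-offs with $|V|,\rho\to\infty$. Constants $K$ may change from line to line but do
not depend on $V,\rho$. We write $o_P(1)$ for a quantity tending to $0$ in probability.

\subsection{Scale decomposition}

\begin{Definition}[scale components]
Fix $M>1$ and a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-M,M]$. Put
$\chi^j(\xi)=\chi(M^{-j}\xi)-\chi(M^{1-j}\xi)\ge0$. Under $\mu$, whose expectation is denoted by $\esper$, the fields
$\phi_i^j$ ($i=1,2$, $j\in\Z$) are independent centred Gaussian fields with covariance $C^j(x-y)$, where
\begin{equation}\label{eq:scaling}
C^j(x)=\int e^{\II\xi x}\frac{\chi^j(\xi)}{|\xi|^{1+2\alpha}}\,d\xi=M^{-2\alpha j}C^0(M^jx).
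\end{equation}
\end{Definition}

The function $C^0$ is in the Schwartz class. Write $\delta f:=f(t)-f(s)$. By (\ref{eq:scaling}),
\begin{equation}\label{eq:incr}
\|\delta\phi_i^j\|_{L^2(\mu)}\le KM^{-\alpha j}\min(1,M^j|t-s|).
\end{equation}
So $\delta\phi^{\to\rho}:=\sum_{j\le\rho}\delta\phi^j$ has norm at most $K|t-s|^\alpha$ in $L^2(\mu)$, and converges
there to $\delta B:=\sum_{j\in\Z}\delta\phi^j$. This fixes the normalization of the fBm $B$.

Let $H^j$ be the Cameron--Martin space of $\phi_1^j$, and $H:=\bigoplus_{j\in\Z}H^j$. An element of $H$ is a sequence
$a=(a^j)$ of functions, with
$\|a^j\|^2=(2\pi)^{-2}\int|\hat a^j|^2|\xi|^{1+2\alpha}(\chi^j)^{-1}d\xi$. In particular
\begin{equation}\label{eq:CM}
\|a^j\|_{L^2}\le KM^{-j(\frac12+\alpha)}\|a^j\|,\qquad
\|\partial a^j\|_{L^2}\le KM^{j(\frac12-\alpha)}\|a^j\|.
\end{equation}

We regard the families $X:=(\phi_1^j)_j$ and $Y:=(\phi_2^j)_j$ as standard Gaussian vectors over $H$. That is,
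$X=\sum_nX_ne_n$ scale by scale, where $(e_n)$ is an orthonormal basis of $H$ and the $X_n$ are independent standard
normal variables. We put $X(a)=\sum X_n(a,e_n)$, and $LX=\sum X_nLe_n$ for a Hilbert--Schmidt operator $L$. A
square-integrable Hilbert-valued expression which is linear in $X$ has the form $LX$. A square-integrable real
expression which is bilinear in $(X,Y)$ has the form $Y(LX)$. In both cases its $L^2(\mu)$-norm is $\|L\|_{\HS}$.

\subsection{Singular and regular parts of the L\'evy area}

\begin{Definition}[singular part]
Let $w_{jj}=\frac12$ and $w_{jk}=1$ for $j<k$. For two sequences of functions $a,b$, set
\begin{equation}
J_+(a,b):=\sum_{j\le k\le\rho}w_{jk}\,\partial a^j\,b^k,\qquad J_-(a,b):=J_+(b,a).
\end{equation}
We write $J(a,b)=(J_+(a,b),J_-(a,b))$ and $J=J(X,Y)$.\footnote{These are the derivatives of the fields ${\cal A}^\pm$
of \cite[\S1.1]{MU0}. In \cite[\S1.2]{MU2} the indices $1,2$ are misprinted in the diagonal term of ${\cal A}^-$.}
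\end{Definition}

The series for $J(x)$ converges absolutely in $L^2(\mu)$, its terms being $O(M^{j(1-\alpha)-k\alpha})$.

\begin{Lemma}[regular part]\label{lem:regular}
One has $\Area^{\to\rho}(s,t)=\int_s^t(J_+-J_-)+R^{\to\rho}(s,t)$, where
\[
R^{\to\rho}(s,t):=\sum_{j\le k\le\rho}w_{jk}\big(\delta\phi_2^j\,\phi_1^k(t)-\delta\phi_1^j\,\phi_2^k(s)\big).
\]
In $L^2(\mu)$, $R^{\to\rho}(s,t)$ has norm at most $K|t-s|^{2\alpha}$ and converges to a limit $R(s,t)$.
\end{Lemma}

{\bf Proof.} Expand $\int_s^t\partial\phi_1^{\to\rho}(x)(\phi_2^{\to\rho}(x)-\phi_2^{\to\rho}(s))dx$ into scales.
Integrate by parts in the terms where $\phi_1$ has the higher scale, and in one half of each diagonal term. This gives
the identity. By (\ref{eq:incr}), the norms of the terms of $R^{\to\infty}$ sum to at most
$K\sum_j\min(1,M^j|t-s|)M^{-2\alpha j}\le K|t-s|^{2\alpha}$. \eop

\section{Definition of the model}

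Let $E$ be the Hilbert space completion of the compactly supported functions $F\in L^2(\R;\R^2)$ for the norm
\begin{equation}
\|F\|_E^2:=c'_\alpha\iint\frac{F(x)\cdot F(y)}{|x-y|^{4\alpha}}\,dx\,dy
=\frac1{2\pi}\int|\hat F(\xi)|^2|\xi|^{4\alpha-1}d\xi .
\end{equation}
Splitting the last integral at $|\xi|=1$ gives
\begin{equation}\label{eq:L1L2}
\|F\|_E\le K(\|F\|_{L^1}+\|F\|_{L^2}).
\end{equation}
For a bounded interval $I$, {\em the embedding of $L^2(I)=L^2(I;\R^2)$ into $E$ is compact}. Indeed, if $F_n\to0$
weakly in $L^2(I)$, then $\hat F_n\to0$ pointwise and boundedly, while the region $|\xi|>N$ contributes
$O(N^{4\alpha-1})$ to $\|F_n\|_E^2$.

\begin{Definition}[interacting measure]\label{def:model}
Fix an even measurable function $\vartheta:\R\to[0,1]$ equal to $1$ on $[-1,1]$, and let $\theta$ be the Fourier
multiplier $\vartheta(\xi/\Lambda)$. Put
\begin{equation}
Q(a,b):=\lambda\,\theta\big(\one_VJ(a,b)\big)\in E,\qquad
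d\proba_{\lambda,V,\rho}:=\frac1{Z_{\lambda,V,\rho}}\,e^{-\frac12\|Q(X,Y)\|_E^2}\,d\mu .
\end{equation}
We abbreviate $\proba=\proba_{\lambda,V,\rho}$ and $Q=Q(X,Y)$, and denote by $\langle\,\cdot\,\rangle$ the expectation
under $\proba$.
\end{Definition}

The choice $\vartheta\equiv1$ gives (\ref{eq:model}), and $\vartheta^2=\chi$ gives the cut-off kernel. In all cases
$\theta$ is a contraction of $E$ which tends strongly to the identity. Exchanging $X$ and $Y$ exchanges the two
components of $Q$, so it preserves $\proba$.

Since $\esper\|Q\|_E^2<\infty$, the operators $Q_X:=Q(X,\cdot)$ and $Q'_Y:=Q(\cdot,Y)$ from $H$ to $E$ are almost surely
Hilbert--Schmidt, and $Q=Q_XY=Q'_YX$. The distance from $(b,h)\in H\oplus E$ to the graph of $Q_X$ is given by
\begin{equation}\label{eq:dist}
d_X(b,h)^2:=\inf_{u\in H}\big(\|b-u\|^2+\|h-Q_Xu\|_E^2\big).
\end{equation}
It is a seminorm on $H\oplus E$, bounded by the norm.

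\begin{Lemma}[conditional laws]\label{lem:cond}
Under $\proba$ and given $X$, the vector $Y$ is centred Gaussian with covariance $(1+Q_X^*Q_X)^{-1}\le1$. Given $Y$,
the vector $X$ is centred Gaussian with covariance $(1+Q_Y'^*Q'_Y)^{-1}\le1$. For $b\in H$ and $h\in E$, the variable
$Y(b)+(h,Q)_E$ is, given $X$, centred Gaussian with variance
\begin{equation}\label{eq:graph}
\|b\|^2+\|h\|_E^2-d_X(b,h)^2 .
\end{equation}
\end{Lemma}

{\bf Proof.} Given $X$, the density of $Y$ is proportional to $e^{-\frac12\|Q_XY\|_E^2}$; diagonalize $Q_X^*Q_X$. The
case of $X$ given $Y$ is identical. Next, $Y(b)+(h,Q)_E=Y(c)$ with $c=b+Q_X^*h$, which has conditional variance
$(c,(1+Q_X^*Q_X)^{-1}c)$. Finally, the function minimized in (\ref{eq:dist}) is
\[
\|b\|^2+\|h\|_E^2-2(c,u)+(u,(1+Q_X^*Q_X)u),
\]
and its minimum is $\|b\|^2+\|h\|_E^2-(c,(1+Q_X^*Q_X)^{-1}c)$. \eop

\section{Bounds}

Our aim is to show that $d_X(b,h)\to0$. We begin with computations under the Gaussian measure, and then transfer them
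to $\proba$ by Lemma \ref{lem:cond}.

\subsection{Gaussian bounds}

\begin{Lemma}[second moments]\label{lem:free}
\begin{itemize}
\item[(i)] There is a constant $K_0$ such that, for all $b\in H$,
\[
\esper\|Q(X,b)\|_E^2=\esper\|Q(b,Y)\|_E^2\le K_0\|b\|^2 .
\]
Moreover $Q(X,b)$ and $Q(b,Y)$ converge in $L^2(\mu;E)$.
\item[(ii)] For $f\in L^2(V)$, $\esper\big(\int f\cdot J\big)^2\le K\Lambda^{1-4\alpha}\|f\|_{L^2}^2$.
\end{itemize}
\end{Lemma}

{\bf Proof.} (i) By Young's inequality and (\ref{eq:scaling}), for a scalar function $f\in L^2$,
\[
\esper\|f\phi_1^k\|_E^2\le c'_\alpha\big\||x|^{-4\alpha}C^k\big\|_{L^1}\|f\|_{L^2}^2
\le KM^{k(2\alpha-1)}\|f\|_{L^2}^2 ,
\]
and likewise $\esper\|f\partial\phi_1^j\|_E^2\le KM^{j(2\alpha+1)}\|f\|_{L^2}^2$. Now
\[
\one_VJ_+(X,b)=\sum_{j\le\rho}\Big(\one_V\!\!\sum_{j\le k\le\rho}\!w_{jk}b^k\Big)\partial\phi_1^j,\qquad
\one_VJ_-(X,b)=\sum_{k\le\rho}\Big(\one_V\sum_{j\le k}w_{jk}\partial b^j\Big)\phi_1^k
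\]
are orthogonal sums. Using (\ref{eq:CM}), we bound $\esper\|\one_VJ(X,b)\|_E^2$ by
\[
K\sum_j\Big(\sum_{k\ge j}M^{-(k-j)(\frac12+\alpha)}\|b^k\|\Big)^2
+K\sum_k\Big(\sum_{j\le k}M^{-(k-j)(\frac12-\alpha)}\|b^j\|\Big)^2\le K\|b\|^2 .
\]
Each coefficient in the two orthogonal sums converges in $L^2(\R)$, and the bounds on the terms do not depend on
$V,\rho$. So the sums converge, by dominated convergence. It remains to apply $\lambda\theta$. The statements on
$Q(b,Y)$ follow by symmetry.

(ii) The terms of $J_+$ are orthogonal. The term $(j,k)$ contributes at most
\[
\|(C^j)''\|_{L^\infty}\|C^k\|_{L^1}\|f\|_{L^2}^2\le KM^{j(2-2\alpha)-k(1+2\alpha)}\|f\|_{L^2}^2 .
\]
Sum over $j\le k\le\rho$, and treat $J_-$ in the same way. \eop

We now isolate the part of $J$ that contains the highest component $\phi_2^\rho$. For a compactly supported step
function $g:\R\to\R^2$, define $L_g:H\to H^\rho$ by
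\begin{equation}\label{eq:Lg}
(L_ga,u):=\Lambda^{2\alpha-\frac12}\int g\cdot J(a,u),\qquad a\in H,\ u\in H^\rho .
\end{equation}
Equivalently, $Y(L_gX)=\Lambda^{1/2}\sum_{p=\pm}\int g_p\Psi_p\Xi_p$, where
\[
\Psi_+=\Lambda^{\alpha-1}\sum_{j\le\rho}w_{j\rho}\partial\phi_1^j,\quad
\Psi_-=\half\Lambda^\alpha\phi_1^\rho,\quad
\Xi_+=\Lambda^\alpha\phi_2^\rho,\quad
\Xi_-=\Lambda^{\alpha-1}\partial\phi_2^\rho .
\]
The covariance matrices of $\Xi$ and $\Psi$ are $k(\Lambda(x-y))$ and $r(\Lambda(x-y))$ respectively, where, with $C=C^0$,
\[
k=\begin{pmatrix}C&-C'\\ C'&-C''\end{pmatrix},\qquad
r=\frac14\begin{pmatrix}-C''-4\sum_{j<0}(C^j)''&C'\\ -C'&C\end{pmatrix}.
\]
The matrix $k$ is rapidly decreasing and $r$ is bounded. Averaging $Y(L_fX)Y(L_gX)$ over $Y$ gives
\begin{equation}\label{eq:LfLg}
(L_fX,L_gX)=\sum_{p,q=\pm}\iint f_p(x)\Psi_p(x)\,\Lambda k_{pq}(\Lambda(x-y))\,\Psi_q(y)g_q(y)\,dx\,dy .
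\end{equation}

\begin{Lemma}[highest scale]\label{lem:top}
One has $\|L_g\|_{\op}\to0$ and $\|L_g\|_{\HS}^2\to\int g\cdot Sg$, where $S$ is a fixed positive definite two-by-two
matrix.
\end{Lemma}

{\bf Proof.} By (\ref{eq:CM}), $\|J(a,u)\|_{L^1}\le K\Lambda^{-2\alpha}\|a\|\,\|u\|$ for $u\in H^\rho$. Hence
$\|L_g\|_{\op}\le K\Lambda^{-1/2}\|g\|_{L^\infty}$. Taking the expectation of (\ref{eq:LfLg}) gives the second limit, with
$S_{pq}=\int k_{pq}r_{pq}$. Let
\[
m_j:=\int C'(C^j)'=2\pi\int\chi^0\chi^j|\xi|^{-4\alpha}d\xi ,
\]
which vanishes for $j\le-2$. Then
\[
z\cdot Sz=\tfrac14m_0(z_+-z_-)^2+m_{-1}z_+^2 .
\]
Clearly $m_0>0$. Also $m_{-1}>0$, because on $[M^{-1},1]$ the function $\chi^0=1-\chi^{-1}$ goes continuously from $0$
to $1$. \eop

\subsection{Domination bounds}

\begin{Lemma}[domination]\label{lem:dom}
Let $2\le p<\infty$. For a deterministic Hilbert--Schmidt operator $L$ and $h\in E$,
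\[
\langle\|LX\|^p\rangle+\langle|Y(LX)|^p\rangle\le K_p\|L\|_{\HS}^p,\qquad
\langle|(h,Q)_E|^p\rangle\le K_p\|h\|_E^p .
\]
The same holds with $X$ and $Y$ exchanged.
\end{Lemma}

{\bf Proof.} Given $Y$, the vector $LX$ is centred Gaussian with mean square norm at most $\|L\|_{\HS}^2$. Given $X$, the
variables $Y(LX)$ and $(h,Q)_E$ are centred Gaussian with variances at most $\|LX\|^2$ and $\|h\|_E^2$. Use the equivalence
of Gaussian moments. \eop

In other words, {\em for linear and bilinear expressions, the $L^2(\mu)$-norm controls every $L^p(\proba)$-norm}, uniformly
in the cut-offs. The next lemma adds a bound from below. It says that the interaction reduces the fluctuations of $X$ by at
most a constant factor.

\begin{Lemma}[two-sided bound]\label{lem:LLN}
Let $L$ be deterministic operators, depending on the cut-offs, with $\|L\|_{\op}\to0$ and $\|L\|_{\HS}^2\to\ell>0$. With
$\proba$-probability tending to $1$,
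\[
\frac{\ell}{2(1+K_0)}\le\|LX\|^2\le2\ell .
\]
\end{Lemma}

{\bf Proof.} Let $A\ge0$ be of trace class. On a centred Gaussian vector with covariance $G\le1$, the quadratic form of $A$
has
\begin{equation}\label{eq:quad}
\text{mean }\ \tr AG\le\tr A,\qquad\text{variance }\ 2\tr(AGAG)\le2\|A\|_{\op}\tr A .
\end{equation}
Take $A=L^*L$, condition on $Y$, and let $G=(1+Q_Y'^*Q'_Y)^{-1}$. We get $\|LX\|^2=\tr AG+o_P(1)$, which gives the upper
bound. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\tr AG\ge(\tr A)^2/\tr AG^{-1}.
\end{equation}
Let $(a_n)$ be an orthonormal basis of eigenvectors of $A$, with eigenvalues $A_n$. Then
\[
\tr AG^{-1}=\tr A+\sum_nA_n\|Q(a_n,Y)\|_E^2 .
\]
The sum is the quadratic form, evaluated on $Y$, of a deterministic operator $A'\ge0$. By Lemma \ref{lem:free}(i),
$\tr A'\le K_0\tr A$ and
\[
(b,A'b)\le\|A\|_{\op}\sum_n\|Q(a_n,b)\|_E^2=\|A\|_{\op}\,\esper\|Q(X,b)\|_E^2\le K_0\|A\|_{\op}\|b\|^2 .
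\]
So $\|A'\|_{\op}\to0$. Apply (\ref{eq:quad}) to $A'$, this time conditioning on $X$. This gives
$\tr AG^{-1}\le(1+K_0)\ell+o_P(1)$, and (\ref{eq:CS}) concludes the proof. \eop

\subsection{Density of the graph}

The fast oscillation mentioned in the introduction, and the value of $J$ which it produces, are
\[
u_g:=\Lambda^{2\alpha-\frac12}L_gX\in H^\rho,\qquad F_g:=J(X,u_g).
\]
Both are linear in $g$. By (\ref{eq:Lg}), for step functions $f,g$,
\begin{equation}\label{eq:Fg}
\int f\cdot F_g=(L_fX,L_gX),\qquad Q_Xu_g=\lambda\,\theta(\one_VF_g).
\end{equation}

\begin{Lemma}[small loops]\label{lem:loops}
Let $g$ be a step function supported in a bounded interval $I$. Under $\proba$, $\|F_g\|_{L^2(I)}$ is bounded in
probability, $\|\one_{V\setminus I}F_g\|_E=o_P(1)$ and $\|u_g\|=o_P(1)$.
\end{Lemma}

{\bf Proof.} By (\ref{eq:LfLg}) and (\ref{eq:Fg}), the components of $F_g$ are
\[
F_{g,p}(x)=\Psi_p(x)\sum_q\int\Lambda k_{pq}(\Lambda(x-y))\Psi_q(y)g_q(y)\,dy .
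\]
Lemma \ref{lem:dom} gives $\langle|\Psi(x)|^4\rangle\le K$ for all $x$. By the inequalities of Minkowski and
Cauchy--Schwarz,
\[
\langle|F_g(x)|^2\rangle^{1/2}\le K\|g\|_{L^\infty}\big(1+\Lambda\,{\mathrm{dist}}(x,I)\big)^{-2}.
\]
With (\ref{eq:L1L2}), this proves the first two claims. Finally
$\langle\|u_g\|^2\rangle\le K\Lambda^{4\alpha-1}\|L_g\|_{\HS}^2\to0$, because $\alpha<\frac14$. \eop

\begin{Proposition}[the graph becomes dense]\label{prop:dense}
For all $b\in H$ and $h\in E$, one has $d_X(b,h)=o_P(1)$ under $\proba$.
\end{Proposition}

{\bf Proof.} {\em First step ($b=0$).} By density we may assume that $h\in L^2(I)$, where $I$ is a bounded interval with
rational endpoints. Let ${\cal D}=\{g_1,g_2,\ldots\}$ be the set of step functions $I\to\mathbb{Q}^2$ with rational break
points. By Lemmas \ref{lem:top} and \ref{lem:LLN}, there is a constant $c>0$ such that each $g\in{\cal D}$ satisfies, with
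probability tending to $1$,
\begin{equation}\label{eq:coercive}
c\|g\|_{L^2}^2\le\|L_gX\|^2\le c^{-1}\|g\|_{L^2}^2 .
\end{equation}

Suppose that $\proba(d_X(0,h)>\eps)>\eps$ along a subsequence of cut-offs, indexed by $n$. By Lemma \ref{lem:loops}, we may
choose constants $K_i$ such that $\proba(\|F_{g_i}\|_{L^2(I)}>K_i)\le\eps2^{-i-1}$ for all $n$. If $N_n\to\infty$ slowly
enough, then with probability tending to $1$, all the functions $g=g_1,\ldots,g_{N_n}$ satisfy (\ref{eq:coercive}) and
$\|\one_{V\setminus I}F_g\|_E\le1/N_n$. So for each large $n$ we can pick {\em one configuration} $X$ which has these
properties, and for which $d_X(0,h)>\eps$ and $\|F_{g_i}\|_{L^2(I)}\le K_i$ for all $i$. The rest of this step is
deterministic.

After a diagonal extraction, $\one_IF_g$ converges weakly in $L^2(I)$ for every $g\in{\cal D}$. Call the limit $\Gamma g$.
By (\ref{eq:Fg}) and (\ref{eq:coercive}), for $f,g\in{\cal D}$,
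\[
\Big|\int f\cdot\Gamma g\Big|\le c^{-1}\|f\|_{L^2}\|g\|_{L^2},\qquad \int g\cdot\Gamma g\ge c\|g\|_{L^2}^2 .
\]
Hence the $\mathbb{Q}$-linear map $\Gamma$ extends to a bounded invertible operator on $L^2(I)$, and $\Gamma{\cal D}$ is
dense in $L^2(I)$.

Since $L^2(I)$ embeds compactly into $E$, we have $\one_VF_g\to\Gamma g$ in the norm of $E$. By (\ref{eq:coercive}),
$u_g\to0$. So the points $(u_g,Q_Xu_g)$ of the graphs converge to $(0,\lambda\Gamma g)$, and $d_X(0,\lambda\Gamma g)\to0$
for all $g\in{\cal D}$. By density $d_X(0,h)\to0$, a contradiction.

\medskip

{\em Second step (general $b$).} The point $(b,Q_Xb)$ lies on the graph, so $d_X(b,h)\le d_X(0,h)+d_X(0,Q_Xb)$. Let $(h_i)$
be an orthonormal basis of $E$, and $\Pi_N$ the projection onto the span of $h_1,\ldots,h_N$. Then
\[
d_X(0,Q_Xb)\le\|Q_Xb\|_E\sum_{i\le N}d_X(0,h_i)+\|(1-\Pi_N)Q_Xb\|_E .
\]
For fixed $N$ the first term is $o_P(1)$, by the first step and Lemmas \ref{lem:free}(i) and \ref{lem:dom}. The mean square
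of the second is at most $K\,\esper\|(1-\Pi_N)Q(X,b)\|_E^2$. Since $Q(X,b)$ converges in $L^2(\mu;E)$, this tends to $0$ as
$N\to\infty$, uniformly along the sequence of cut-offs. \eop

\subsection{Final bounds and proof of Theorem \ref{th:main}}

{\em First step (three independent noises).} Let $a,b\in H$ and $h\in E$. Conditioning on $X$, we obtain from
(\ref{eq:graph}) and Proposition \ref{prop:dense}
\[
\big\langle e^{\II X(a)+\II Y(b)+\II(h,Q)_E}\big\rangle
=e^{-\frac12\|b\|^2-\frac12\|h\|_E^2}\,\big\langle e^{\II X(a)}\big\rangle+o(1).
\]
The case $a=0$, $h=0$, together with the symmetry between $X$ and $Y$, shows that
$\langle e^{\II X(a)}\rangle\to e^{-\frac12\|a\|^2}$. Thus, in the sense of finite-dimensional distributions,
\begin{equation}\label{eq:three}
(X,Y,Q)\ \text{under }\proba\ \longrightarrow\ (X,Y,W),
\end{equation}
where $(X,Y)$ has law $\mu$ and $W$ is an independent standard Gaussian vector over $E$. In particular the limit of the
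measures $\proba_{\lambda,V,\rho}$ is $\mu$.

\medskip

{\em Second step (moments of the area).} Let $[s,t]\subset V$ and $f=(\one_{[s,t]},-\one_{[s,t]})$. The linear form
$F\mapsto\int f\cdot F$ is continuous on $E$. It is represented by an element $h_{s,t}\in E$, with
\begin{equation}\label{eq:hst}
\|h_{s,t}\|_E^2=\frac1{2\pi}\int|\hat f|^2|\xi|^{1-4\alpha}d\xi=\tilde c_\alpha^{\,2}|t-s|^{4\alpha}.
\end{equation}
By Lemma \ref{lem:regular},
\begin{equation}\label{eq:area}
\Area^{\to\rho}(s,t)=\frac1\lambda(h_{s,t},Q)_E+R^{\to\rho}(s,t)+\int_V(f-\theta f)\cdot J .
\end{equation}
The last term is bilinear in $(X,Y)$. By Lemma \ref{lem:free}(ii), its variance under $\mu$ is at most
\[
K\Lambda^{1-4\alpha}\int_{|\xi|>\Lambda}|\hat f|^2d\xi\le K\int_{|\xi|>\Lambda}|\hat f|^2|\xi|^{1-4\alpha}d\xi ,
\]
which is bounded by $K|t-s|^{4\alpha}$ and tends to $0$. Lemma \ref{lem:dom} now gives, for every $p<\infty$,
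\begin{equation}\label{eq:moments}
\|\delta\phi^{\to\rho}\|_{L^p(\proba)}\le K_p|t-s|^\alpha,\qquad
\|\Area^{\to\rho}(s,t)\|_{L^p(\proba)}\le K_p|t-s|^{2\alpha}.
\end{equation}

{\em Third step (finite-dimensional distributions).} The variables $\delta\phi^{\to\rho}$ and $R^{\to\rho}(s,t)$ converge in
$L^2(\mu)$. So, for large $\rho$, they are within $\eps$ in $L^2(\mu)$ of fixed linear, resp.\ bilinear, functions of
finitely many coordinates $X_n,Y_n$, and so are their limits. By Lemma \ref{lem:dom} the errors are at most $K\eps$ in
$L^2(\proba)$, and the last term of (\ref{eq:area}) is $o_P(1)$. Apply (\ref{eq:three}) and let $\eps\to0$. Jointly for
finitely many pairs $(s,t)$,
\[
\big(\delta\phi^{\to\rho},\Area^{\to\rho}(s,t)\big)\longrightarrow\big(\delta B,\ R(s,t)+\lambda^{-1}W(h_{s,t})\big)
\]
in law. Moments converge as well, by (\ref{eq:moments}). The Gaussian process $W(h_{s,t})$ is additive in the interval
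$[s,t]$ and has variance (\ref{eq:hst}). So it equals $\tilde c_\alpha(\tilde B(t)-\tilde B(s))$, with $\tilde B$ as in the
theorem.

\medskip

{\em Fourth step (tightness).} We use Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH}. It says that if the
increments and the second-order iterated integrals of a continuous process satisfy Chen's relation and bounds of the form
(\ref{eq:moments}) for all $p$, then for $\gamma'<\alpha$ their $\gamma'$-, resp.\ $2\gamma'$-H\"older norms on a compact
interval have moments bounded in terms of the $K_p$. Chen's relation holds because $\phi^{\to\rho}$ is smooth. The other three
second-order integrals are $\frac12(\delta\phi_i^{\to\rho})^2$, $i=1,2$, and
$\delta\phi_1^{\to\rho}\delta\phi_2^{\to\rho}-\Area^{\to\rho}$, so they obey the same bound as the area. Take
$\gamma<\gamma'<\alpha$. By the Arzel\`a--Ascoli theorem and interpolation, the laws are tight for the exponents
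$(\gamma,2\gamma)$. This completes the proof of Theorem \ref{th:main}. \eop

\section{The boundary term in the interaction}

This section proves Theorem \ref{th:sextic}. We now assume that $\vartheta$ has compact support. Let
$\sigma=(\sigma_+,\sigma_-)$ be the smooth stationary centred Gaussian field, independent of $(X,Y)$, for which
$\sigma(F):=\int\sigma\cdot F$ has variance $\|\theta F\|_E^2$. The symbol $\esper$ now includes the average over $\sigma$.
One has $\esper|\sigma(x)|^2=K\Lambda^{4\alpha}$, and the Cameron--Martin space $\cal H$ of $\sigma$ has the norm
$\|h\|_{\cal H}^2=\frac1{2\pi}\int|\hat h|^2|\xi|^{1-4\alpha}\vartheta(\xi/\Lambda)^{-2}d\xi$.

\begin{Definition}[model with sextic term]\label{def:sextic}
Let $U(\sigma):=\kappa\Lambda^{1-12\alpha}\int_V|\sigma|^6$. For a bounded function $O$ of $(X,Y)$, put
\[
\langle O\rangle_U:=\esper\big[O\,e^{\II\lambda\int_V\sigma\cdot J-U(\sigma)}\big]\Big/\,
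\esper\big[e^{\II\lambda\int_V\sigma\cdot J-U(\sigma)}\big].
\]
\end{Definition}

For $\kappa=0$ this is Definition \ref{def:model}. For $\kappa=\lambda^3$ it is the measure of \cite[Section 4]{MU2}, in the
form given there with the bare covariance of $\sigma$; the signs of $\sigma_\pm$ are immaterial. We do not assume that it is
positive. From now on $\kappa>0$. The reason for the failure of convergence is that $U$ gives $\sigma$ a mass of order
$\Lambda^{1-4\alpha}$, which switches off the penalization at fixed frequencies.

\subsection{A positive measure}

Define $T_\sigma$ by $Y(T_\sigma X)=\lambda\int_V\sigma\cdot J$. Integrating out $Y$ in the denominator above leads to the
probability measure $\nu$ on $(X,\sigma)$ whose density with respect to the Gaussian law is proportional to $e^{-\Phi}$, where
\[
\Phi:=\half\|T_\sigma X\|^2+U(\sigma).
\]
In this section $o_P(1)$ refers to $\nu$. Given $\sigma$, the vector $X$ is centred Gaussian with covariance
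$G=(1+T_\sigma^*T_\sigma)^{-1}\le1$. So the bound on $\|LX\|$ in Lemma \ref{lem:dom} holds under $\nu$, and therefore so does
Lemma \ref{lem:loops}.

Given $X$, the function $\Phi$ is even and convex in $\sigma$. The Hessian of $|z|^6$ lies between $6|z|^4$ and $30|z|^4$, so
the Hessian of $\frac12\|\sigma\|_{\cal H}^2+\Phi$ is bounded below by the form
\[
N_\sigma(h)^2:=\|h\|_{\cal H}^2+6\kappa\Lambda^{1-12\alpha}\int_V|\sigma|^4|h|^2 .
\]
We use three classical inequalities on $\R^n$, all of which may be found in \cite{BL}.
\begin{itemize}
\item[(a)] (Brascamp--Lieb) If a Gaussian measure is multiplied by a log-concave function and normalized, the centred
absolute moments of order $p\ge1$ of linear forms do not increase.
\item[(b)] (Brascamp--Lieb) For a probability density $e^{-\varphi}$ with $\varphi$ of class $C^2$ and $\varphi''>0$, the
variance of a linear form $l$ is at most the mean of $(l,(\varphi'')^{-1}l)$.
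\item[(c)] (Pr\'ekopa--Leindler) If $p,p_\pm\ge0$ are measurable and $p(z)^2\ge p_+(z+h)p_-(z-h)$ for all $z,h$, then
$(\int p)^2\ge\int p_+\int p_-$.
\end{itemize}
They are applied, for fixed $X$, to the partial sums of the expansion of $\sigma$ in an orthonormal basis of $\cal H$. These
sums converge almost surely, uniformly on $V$. The conclusions pass to the limit, because $e^{-\Phi}$ and the functions
$\eps_I$ and $e^{-\Delta/2}$ below are bounded and continuous in $\sigma|_V$ for the uniform norm. From (a) and Lemma
\ref{lem:free}(i) we get
\begin{equation}\label{eq:sigma}
\nu(|\sigma(x)|^4)\le K\Lambda^{8\alpha},\qquad \nu(\sigma(F)^2)\le\|F\|_E^2,\qquad
\nu(\|T_\sigma a\|^2+\|T_\sigma^*a\|^2)\le K\|a\|^2 .
\end{equation}

\begin{Lemma}[mass generated by $U$]\label{lem:mass}
For a bounded interval $I$, let $\eps_I:=\sup_{h\in{\cal H}\setminus\{0\}}\|h\|_{L^2(I)}/N_\sigma(h)$. Then
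$\nu(\eps_I^2)\to0$.
\end{Lemma}

{\bf Proof.} We first show that $\sigma(x)$ is rarely much smaller than $\Lambda^{2\alpha}$. Fix a real Schwartz function
$\eta_0$ with $\eta_0(0)=1$ and $\hat\eta_0$ supported in $[-1,1]$. Let
$\eta=(\Lambda^{2\alpha}\eta_0(\Lambda(\cdot-x)),0)$, so that $\|\eta\|_{\cal H}\le K$ and
$\|\eta\|_{L^2}^2\le K\Lambda^{4\alpha-1}$. Gaussian integration by parts in the direction $\eta$ reads
\[
\nu(\partial_\eta O)=\nu(O\zeta),\qquad \zeta:=(\eta,\sigma)_{\cal H}+\partial_\eta\Phi ,
\]
where $(\eta,\sigma)_{\cal H}$ is the Wiener integral. Taking $O=\zeta$, and using Lemma \ref{lem:free}(ii) and
(\ref{eq:sigma}),
\[
\nu(\zeta^2)=\|\eta\|_{\cal H}^2+\nu(\|T_\eta X\|^2)+\nu(\partial_\eta^2U)
\le K+K\Lambda^{1-4\alpha}\|\eta\|_{L^2}^2\le K .
\]
Now let $\omega>0$ and take $O=\omega\arctan(\Lambda^{-2\alpha}\sigma_+(x)/\omega)$. Then $|O|\le2\omega$, while
$\partial_\eta O$ is positive, and at least $\frac12$ when $|\sigma(x)|\le\omega\Lambda^{2\alpha}$. So this event has
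probability at most $K\omega$, and the set $I_\omega:=\{x\in I:|\sigma(x)|\le\omega\Lambda^{2\alpha}\}$ has mean length at
most $K\omega$.

The Sobolev inequality gives $\|h\|_{L^{1/(2\alpha)}}\le K\|h\|_{\cal H}$. We use it, with H\"older's inequality, on
$I_\omega$, and we use the second term of $N_\sigma$ on $I\setminus I_\omega$. Once $V\supset I$, this gives
\[
\eps_I^2\le K\big(|I_\omega|^{1-4\alpha}+\omega^{-4}\Lambda^{4\alpha-1}\big).
\]
Hence $\limsup\nu(\eps_I^2)\le K\omega^{1-4\alpha}$ for every $\omega>0$. \eop

\subsection{Proof of Theorem \ref{th:sextic}}

{\em First step (the field converges).} For $F\in L^2(I)$, inequality (b) gives
$\nu(\sigma(F)^2)\le\|F\|_{L^2}^2\,\nu(\eps_I^2)\to0$. By (\ref{eq:sigma}) and density, $\nu(\sigma(F)^2)\to0$ for all
$F\in E$. Now
\[
\|T_\sigma a\|^2=\lambda^2\sum_n\sigma\big(\one_VJ(a,e_n)\big)^2 ,
\]
and $(\one_VJ(a,e_n))_n$ converges in $\ell^2(E)$, by Lemma \ref{lem:free}(i) with $\vartheta\equiv1$. Therefore
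$\nu(\|T_\sigma a\|^2)\to0$, and similarly $\nu(\|T_\sigma^*b\|^2)\to0$. Integration over $Y$ and then over $X$ gives
\[
\langle e^{\II X(a)+\II Y(b)}\rangle_U
=\nu\Big(e^{-\frac12\|b\|^2-\frac12(a,Ga)+\frac12(T_\sigma^*b,\,GT_\sigma^*b)-\II(a,\,GT_\sigma^*b)}\Big).
\]
The integrand has modulus at most $1$, because $T_\sigma GT_\sigma^*\le1$. Since
$0\le\|a\|^2-(a,Ga)\le\|T_\sigma a\|^2$, it tends in probability to $e^{-\frac12\|a\|^2-\frac12\|b\|^2}$. By
(\ref{eq:sigma}), the argument also applies when $a,b$ depend on $\rho$ and converge in $H$. This covers linear combinations
of increments of $\phi^{\to\rho}$.

\medskip

{\em Second step (a bound on the characteristic function of the area).} Fix $\tau\ne0$ and $I=[s,t]$. Write
$\tau\Area^{\to\rho}(s,t)=Y(v)$, where $v\in H$ is linear in $X$, and put
\[
\Delta:=\inf_{h\in{\cal H}}\big(\|T_hX+v\|^2+N_\sigma(h)^2\big).
\]
We claim that
\begin{equation}\label{eq:PL}
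0\le\langle e^{\II Y(v)}\rangle_U
=\frac{\esper\,e^{-\frac12\|T_\sigma X+v\|^2-U(\sigma)}}{\esper\,e^{-\Phi}}\le\nu(e^{-\Delta/2}).
\end{equation}
The proof feeds a gain in convexity into (c), an argument of Maurey developed in \cite{BobLed}. For $z$ in a
finite-dimensional subspace of $\cal H$, let
\[
p_\pm(z):=\exp\big(-\half\|T_zX\pm v\|^2-U(z)-\half\|z\|_{\cal H}^2\big),
\]
and let $p_0$ be the same function with $v=0$. In $\R^2$ one has
\[
\half\big(|z+h|^6+|z-h|^6\big)\ge(|z|^2+|h|^2)^3\ge|z|^6+3|z|^4|h|^2 .
\]
Together with the parallelogram identity, this gives $p_+(z+h)p_-(z-h)\le p_0(z)^2e^{-\Delta}$, with $\Delta$ evaluated at
$\sigma=z$. Since $\int p_+=\int p_-$ by parity, (c) yields $\int p_+\le\int p_0e^{-\Delta/2}$. Passing to the limit and
averaging over $X$ proves (\ref{eq:PL}).

\medskip

{\em Third step ($\Delta\to\infty$).} Let $f=(\one_I,-\one_I)$. For every $h\in{\cal H}$,
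\[
(v,u_f)=(T_hX+v,u_f)-\lambda\int_Vh\cdot F_f ,
\]
and
\[
\Big|\int_Vh\cdot F_f\Big|\le\big(\eps_I\|F_f\|_{L^2(I)}+\|\one_{V\setminus I}F_f\|_E\big)N_\sigma(h).
\]
Lemmas \ref{lem:loops} and \ref{lem:mass} therefore give $|(v,u_f)|\le o_P(1)\sqrt\Delta$.

On the other hand, $(v,u_f)=\tau\|L_fX\|^2+o_P(1)$ by Lemma \ref{lem:regular} and (\ref{eq:Fg}), because the contribution of
$R^{\to\rho}$ to $v$ is bounded in probability and $\|u_f\|=o_P(1)$. Let $A=L_f^*L_f$. Conditioning on $\sigma$, we obtain from
Lemma \ref{lem:top}, (\ref{eq:quad}) and (\ref{eq:CS})
\[
\|L_fX\|^2\ge(\tr A)^2/\tr AG^{-1}+o_P(1).
\]
Here $\tr A$ has a positive limit, and $\nu(\tr AG^{-1})\le K$ by (\ref{eq:sigma}). So $|(v,u_f)|$ is bounded away from $0$ in
probability, and $\Delta\to\infty$ in probability. By (\ref{eq:PL}), the characteristic function of $\Area^{\to\rho}(s,t)$
tends to $0$ at $\tau$. It equals $1$ at the origin, so its limit is discontinuous and is not the Fourier transform of any
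finite measure. \eop

\section{List of notations}

\begin{tabular}{ll}
$V$, $\Lambda=M^\rho$ & volume and ultra-violet cut-off\\
$\mu$, $\esper$ & Gaussian measure and expectation, \S1.1\\
$X,Y$; $H$ & scale components of $\phi_1,\phi_2$; their Cameron--Martin space, \S1.1\\
$J$; $R$ & derivative of the singular part of the area; regular part, \S1.2\\
$E$, $Q$ & the interaction is $\frac12\|Q\|_E^2$, section 2\\
$\proba$, $\langle\,\cdot\,\rangle$ & interacting measure and expectation, section 2\\
$d_X$ & distance to the graph of $Q_X$, section 2\\
$L_g$ & rescaled part of $\int g\cdot J$ containing $\phi_2^\rho$, \S3.1\\
$u_g$, $F_g$ & a fast oscillation and the value of $J$ it produces, \S3.3\\
$\sigma$, $U$, $\nu$ & intermediate field, sextic term, law of $(X,\sigma)$, section 4
\end{tabular}

\end{document}
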